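\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\KL}{d_{\mathrm{KL}}}

\title{Classification under local differential privacy\\ with arbitrary smoothness and design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the minimax excess risk of locally private binary classification, up to constant factors, for every H\"older smoothness, every margin exponent and every privacy level. The input variable may have any distribution on the unit cube. The rate is attained by a sequentially interactive mechanism, and in dimension at least two every non-interactive mechanism is polynomially slower once the regression function is smooth enough. Under the strong density assumption we also find the rate over the whole range of parameters, and in that case no interaction is needed.
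\end{abstract}

\noindent\emph{AMS subject classifications:} Primary 62G08; secondary 62H30.\\
\emph{Keywords:} classification, local differential privacy, minimax rates, interactive mechanisms.

\section{Introduction}

In binary classification a label $Y\in\{0,1\}$ is to be predicted from an input $X\in[0,1]^d$, using $n$ independent copies of $(X,Y)$; see \cite{DGL} for background. The difficulty of the problem is commonly described by the H\"older smoothness $\beta$ of $\eta(x):=\PP(Y=1|X=x)$ and by a margin exponent $\gamma$, which limits the mass of the region where $\eta$ is close to $1/2$. Audibert and Tsybakov \cite{AT} showed that the minimax excess risk is then of order $n^{-\frac{\beta(1+\gamma)}{\beta(2+\gamma)+d}}$. It improves to $n^{-\frac{\beta(1+\gamma)}{2\beta+d}}$, for $\beta\gamma\le d$, under the strong density assumption, which requires the density of $X$ to be bounded below on a regular support.

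When the observations are sensitive, one may insist that each individual randomises their record before releasing it. This is the local version \cite{DJW} of differential privacy \cite{DMNS}. Individual $i$ sees $u_i=(X_i,Y_i)$ and the earlier outputs $Z_1,\ldots,Z_{i-1}$, and publishes $Z_i$, drawn from a Markov kernel $Q_i(\cdot|u_i,Z_1,\ldots,Z_{i-1})$ with values in a standard Borel space. For $\alpha\in(0,\infty)$, the mechanism $Q=(Q_i)$ is $\alpha$-locally differentially private ($\alpha$-LDP) if
\[
 Q_i(A|u,z_1,\ldots,z_{i-1})\le e^\alpha\, Q_i(A|u',z_1,\ldots,z_{i-1})
\]
for all $i$, all measurable $A$ and all $u,u',z_1,\ldots,z_{i-1}$. The value $\alpha=\infty$ means that there is no constraint. We write $\mathcal Q_\alpha$ for the set of these sequentially interactive mechanisms, and call $Q$ non-interactive if no $Q_i$ depends on the earlier outputs.

Berrett and Butucea \cite{BB} proved that the minimax excess risk over $\mathcal Q_\alpha$ has order $(n\alpha^2)^{-\frac{\beta(1+\gamma)}{2\beta+2d}}$ under four restrictions: $\beta\le1$, $\beta\gamma\le d$, $\alpha\le1$ and the strong density assumption. Later papers treat strong universal consistency \cite{BGW}, additional public data \cite{MY} and several observations per individual \cite{Zhao}. The last of these allows large $\alpha$, with an upper bound in which the effective sample size is $n\min(\alpha,\alpha^2)$ up to logarithms. The strong density assumption was removed for Lipschitz regression in \cite{GK}, and was replaced for classification by a joint condition on margin and density in \cite{CGTW}. Most recently, Gy\"orfi, Kroll and Walk \cite{GKW} obtained an upper bound in metric spaces, under a Lipschitz condition relative to the law of $X$, which reads $n^{-\frac{1+\gamma}{2(1+\gamma+d)}}$ in the Euclidean case. These results rest on local averages, which make no use of smoothness beyond $\beta=1$.

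Higher smoothness calls for local polynomials, and without a density assumption their Gram matrices may be arbitrarily ill-conditioned. Privacy noise then swamps the small eigenvalues. For well-specified linear models this obstacle was overcome, up to logarithmic factors and using interaction, by Li, Simchi-Levi and Wang \cite{LSW} and by Chen, Li, Rakhlin and Simchi-Levi \cite{CLRS}. A local polynomial model is misspecified, however, and an average bound on the resulting bias is too weak to exploit the margin condition. Interaction is also known to be necessary for learning high-dimensional linear separators \cite{DF} and for the optimal estimation of quadratic functionals \cite{BRS}.

Here we remove all four restrictions of \cite{BB}. Put
\[
 \psi=\psi(\alpha):=(e^\alpha-1)^2/e^{\alpha},\qquad \psi(\infty):=\infty,
\]
so that $\psi\asymp\alpha^2$ for $\alpha\le1$ and $\psi\asymp e^\alpha$ for $\alpha\ge1$. For all $\beta>0$, $\gamma\ge0$ and $\alpha\in(0,\infty]$ with $n\psi\ge1$, and with no assumption on the law of $X$, we show that the minimax excess risk has order
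\[
 n^{-\frac{\beta(1+\gamma)}{\beta(2+\gamma)+d}}+(n\psi)^{-\frac{\beta(1+\gamma)}{2\beta(1+\gamma)+2d}},
\]
with no logarithmic factor. For $\beta>d\ge3$ and $\alpha\le1$ the best non-interactive rate is the slower $(n\alpha^2)^{-\frac{1+\gamma}{4+2\gamma}}$, which does not depend on $\beta$. Under the strong density assumption the order is $n^{-\frac{\beta(1+\gamma)}{2\beta+d}}+(n\psi)^{-\frac{\beta(1+\gamma)}{2\beta+2d}}$ when $\gamma\le d/\min(\beta,1)$, and the risk is exponentially small for larger $\gamma$.

\section{Main results}

Let $P$ be the distribution of $(X,Y)$ on $[0,1]^d\times\{0,1\}$, with marginal $P_X$, and let $C^{\mathrm B}:=\one_{\{\eta\ge1/2\}}$ be the Bayes classifier. A classifier $C_n$ built from $Z_1,\ldots,Z_n$ has excess risk
\[
 \mathcal E_P(C_n):=\int|2\eta(x)-1|\,\PP\{C_n(x)\ne C^{\mathrm B}(x)\}\,dP_X(x).
\]
For a class $\mathcal P$, let $\mathcal R_{n,\alpha}(\mathcal P)$ be the infimum of $\sup_{P\in\mathcal P}\mathcal E_P(C_n)$ over $Q\in\mathcal Q_\alpha$ and $C_n$. Let $\mathcal R^{\mathrm{NI}}_{n,\alpha}(\mathcal P)$ be the same infimum restricted to non-interactive $Q$. We write $\|\cdot\|$ for the Euclidean norm, $\|v\|_H:=(v^\top Hv)^{1/2}$, $B_x(r)$ for the Euclidean ball and $\lambda$ for Lebesgue measure. For $1/h\in\mathbb N$, let $\mathcal S_h$ be the partition of $[0,1]^d$ into cubes of side $h$, and let $x_S$ be the centre of $S\in\mathcal S_h$.

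All of our mechanisms are assembled from one channel, which combines randomised rounding with the optimised unary encoding of \cite{WBLJ}. Its inputs are a partition $\mathcal S_h$ and a measurable \emph{query} $g:[0,1]^d\times\{0,1\}\to[-1,1]^m$. An individual holding $(x,y)$ selects the index $(S,j,s)\in\mathcal S_h\times\{1,\ldots,m\}\times\{-1,1\}$ with probability $\one_{\{x\in S\}}\max\{sg_j(x,y),0\}/m$, and selects no index with the remaining probability. They then release independent bits $Z_{S,j,s}$, one for each index. The selected bit has mean $1/2$, and every other bit has mean $\rho:=1/(e^\alpha+1)$. With $\kappa:=1/2-\rho$, a group of $n'$ individuals yields the estimator
\[
 \hat g_{S}:=\biggl(\frac{m}{\kappa n'}\sum_{i=1}^{n'}(Z_{i,S,j,1}-Z_{i,S,j,-1})\biggr)_{j\le m}
 \quad\text{of}\quad g_S:=\E\bigl[g(X,Y)\one_{\{X\in S\}}\bigr].
\]
We set $\hat g_S:=0$ if $n'=0$.

\begin{thm}\label{Thm:Channel}
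This channel is $\alpha$-LDP. Write $\xi_S:=\|\hat g_S-g_S\|$ and $v_S:=\PP\{X\in S,\,g(X,Y)\ne0\}$. There are $c,C>0$, depending only on $m$, such that for all $t\in(0,1]$,
\[
 \E\xi_S^2\le \frac{C(v_S+1/\psi)}{n'}\qquad\text{and}\qquad
 \PP(\xi_S>t)\le C\exp\Bigl(-\frac{c\,n't^2}{v_S+t+1/\psi}\Bigr).
\]
\end{thm}

Thus we remain in $\mathcal Q_\alpha$ if we put different queries to disjoint groups, even when each query depends on the answers of the earlier groups. An effective sample size of order $ne^\alpha$ for large $\alpha$ is familiar from the estimation of discrete distributions \cite{YB}.

We use the conditions of \cite{AT} and \cite{BB}. Let $\beta,L>0$ and $\ell:=\lceil\beta\rceil-1$. The $(\beta,L)$-H\"older condition holds if $\eta:[0,1]^d\to[0,1]$ is $\ell$ times continuously differentiable and its Taylor polynomials $\eta_x$ of degree $\ell$ satisfy
\[
 |\eta(x')-\eta_x(x')|\le L\|x'-x\|^\beta\qquad\text{for all }x,x'\in[0,1]^d.
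\]
For $\gamma\ge0$ and $C_0>0$, the $(\gamma,C_0)$-margin condition is
\[
 \PP(0<|\eta(X)-1/2|\le t)\le C_0t^\gamma\qquad\text{for all }t>0.
\]
Let $\mathcal P_0=\mathcal P_0(\beta,\gamma,C_0,L)$ consist of all $P$ that satisfy these two conditions. The $(c_0,r_0,\mu)$-strong density assumption holds if $X$ has a density $f$ with $f\ge\mu$ on $\Omega:=\{f>0\}$, and $\Omega$ is $(c_0,r_0)$-regular, meaning that $\lambda\{\Omega\cap B_x(r)\}\ge c_0\lambda\{B_x(r)\}$ for all $x\in\Omega$ and $r\in(0,r_0]$. As in \cite{BB}, no upper bound on $f$ is imposed. With $\theta=(\beta,\gamma,C_0,L,c_0,r_0,\mu)$, let $\mathcal P(\theta)$ be the subclass of $\mathcal P_0$ on which this assumption holds. Define
\begin{align*}
 h_0&:=\min\Bigl[1,\ \max\Bigl\{n^{-\frac1{\beta(2+\gamma)+d}},\ (n\psi)^{-\frac1{2\beta(1+\gamma)+2d}}\Bigr\}\Bigr],\\
 h_1&:=\min\Bigl[1,\ \max\Bigl\{n^{-\frac1{2\beta+d}},\ (n\psi)^{-\frac1{2\beta+2d}}\Bigr\}\Bigr].
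\end{align*}
Below, $c$ and $C$ denote positive constants that depend only on $d$ and on the parameters of the class under consideration, and that may change from line to line. Our main theorem is the following.

\begin{thm}\label{Thm:Main}
Fix any $\beta,C_0,L>0$ and $\gamma\ge0$. For all $n\in\mathbb N$ and $\alpha\in(0,\infty]$,
\[
 c\,h_0^{\beta(1+\gamma)}\le\mathcal R_{n,\alpha}(\mathcal P_0)\le C\,h_0^{\beta(1+\gamma)}.
\]
\end{thm}

In particular, the non-private rate is attained exactly when $\psi(\alpha)\gtrsim n^{\frac{\beta\gamma+d}{\beta(2+\gamma)+d}}$. For $\beta=1$ and fixed $\alpha$ the exponent is that of the upper bound in \cite{GKW}. The next result extends Theorem~2.3 of \cite{BB} to all $\beta$, $\gamma$ and $\alpha$.

\begin{thm}\label{Thm:Strong}
Fix any $\beta,C_0,L>0$ and $\gamma\ge0$, and let $c_0,r_0,\mu>0$ be smaller than a constant depending only on $(d,\beta,\gamma,C_0,L)$. The following hold for all $n\in\mathbb N$ and $\alpha\in(0,\infty]$.
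\begin{itemize}
\item[(a)] If $\gamma\le d/\min(\beta,1)$, then
\[
 c\,h_1^{\beta(1+\gamma)}\le\mathcal R_{n,\alpha}(\mathcal P(\theta))\le\mathcal R^{\mathrm{NI}}_{n,\alpha}(\mathcal P(\theta))\le C\,h_1^{\beta(1+\gamma)}.
\]
\item[(b)] If $\gamma>d/\min(\beta,1)$, then
\[
 c\,e^{-Cn\min(1,\psi)}\le\mathcal R_{n,\alpha}(\mathcal P(\theta))\le\mathcal R^{\mathrm{NI}}_{n,\alpha}(\mathcal P(\theta))\le C\,e^{-cn\min(1,\psi)}.
\]
\end{itemize}
The upper bounds hold for all $c_0,r_0,\mu>0$.
\end{thm}

Interaction therefore brings no gain under the strong density assumption. Without that assumption it can change the exponent.

\begin{thm}\label{Thm:NI}
Fix $\beta,C_0,L>0$ and $\gamma\ge0$, and suppose that $\alpha\le1$ and $n\alpha^2\ge1$.
\begin{itemize}
\item[(a)] If $d\ge2$ and $\zeta:=\min\{1,(d-1)/2\}$, then $\mathcal R^{\mathrm{NI}}_{n,\alpha}(\mathcal P_0)\ge c\,(n\alpha^2)^{-\frac{1+\gamma}{2(1+\gamma+\zeta)}}$.
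\item[(b)] If $\beta\ne d$, then $\mathcal R^{\mathrm{NI}}_{n,\alpha}(\mathcal P_0)\le C\,(n\alpha^2)^{-\frac{1+\gamma}{2+\gamma}\min(\frac12,\frac{\beta}{\beta+d})}$.
\end{itemize}
In particular, $\mathcal R^{\mathrm{NI}}_{n,\alpha}(\mathcal P_0)\asymp(n\alpha^2)^{-\frac{1+\gamma}{4+2\gamma}}$ whenever $\beta>d\ge3$.
\end{thm}

For $\alpha\le1$, the exponent in Theorem~\ref{Thm:Main} is that of part~(a) with $d/\beta$ in place of $\zeta$. Non-interactive mechanisms are thus polynomially suboptimal when $\beta>d\ge3$, and when $d=2$ and $\beta>4$. For $\gamma=0$ and $d\ge3$ the threshold $\beta=d$ is sharp, since part~(b) matches Theorem~\ref{Thm:Main} for all $\beta<d$. We have not determined the non-interactive rate over $\mathcal P_0$ in every case; for instance, it remains open when $1<\beta\le d$ and $\gamma>0$.

Theorems~\ref{Thm:Main} and~\ref{Thm:Strong} follow from Theorems~\ref{Thm:Upper}, \ref{Thm:UpperStrong} and~\ref{Thm:Lower} below. We now describe the classifiers, which are tuned using the parameters of the class.

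For $x\in S\in\mathcal S_h$, let $\phi(x)\in\R^D$ list the $D$ monomials of degree at most $\ell$ in $(x-x_S)/h$, each divided by $\sqrt D$. Then $0<\|\phi\|\le1$. Let $\tilde S$ be the union of $S$ and the cubes of $\mathcal S_h$ that touch it. The H\"older condition gives $|\eta_x|\le1+Ld^{\beta/2}$ on $[0,1]^d$. Since all norms on polynomials of a given degree are equivalent, there is $R=R(d,\beta,L)\ge1$ such that, for all $h$ and $S$,
\begin{equation}\label{Eq:Taylor}
 \sup_{[0,1]^d}|\eta_{x_S}|\le R,\qquad \sup_{\tilde S}|\eta-\eta_{x_S}|\le Rh^\beta,\qquad
 \eta_{x_S}=\phi^\top\omega^*\text{ on $S$, with }\|\omega^*\|\le R.
\end{equation}

The classifier for $\mathcal P_0$ works in rounds. Put
\[
 \Lambda:=\min\{nh^\beta,(n\psi)^{1/2}\},\qquad K:=\max\{0,\lfloor\log_2\Lambda\rfloor\},\qquad \delta_k:=2^{-k},\qquad M:=48DR.
\]
Round $k\in\{0,\ldots,K-1\}$ uses a fresh group of $n_k:=\lfloor n/\{2(K-k)^2\}\rfloor$ individuals, and $\sum_kn_k\le n$. Each cube $S\in\mathcal S_h$ carries its own vector $\omega_k\in\R^D$ and positive definite matrix $V_k$, starting from $\omega_0=0$ and $V_0=I$. We leave $S$ out of the notation, and for $x\in S$ we set
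\[
 u_k(x):=V_k^{-1/2}\phi(x),\qquad W_k(x):=\|u_k(x)\|,\qquad
 \mathcal A_k:=\Bigl\{x\in S:\min_{j\le k}W_j(x)>h^\beta\Bigr\}.
\]
Here $W_k(x)$ plays the role of the width of a confidence interval at $x$, and $\mathcal A_k$ is the set of points that are still active. In round $k$ all cubes are queried at once, the query on $S$ being
\[
 g(x,y):=\frac{\one_{\{x\in\mathcal A_k\}}}{W_k(x)}\biggl(u_k(x)u_k(x)^\top,\ \frac{y-\phi(x)^\top\omega_k}{1+R}\,u_k(x)\biggr)\in\R^{D^2+D}.
\]
Write $g_S=(A_k,\,b_k/(1+R))$, so that $\hat g_S$ provides estimates of $A_k$ and $b_k$. Let $\hat A_k$ be the Frobenius projection of the first estimate onto the symmetric positive semidefinite matrices. Let $\hat b_k$ be the Euclidean projection of the second onto $B_0(8DM\delta_k)$. The update is
\begin{equation}\label{Eq:Update}
\begin{gathered}
 G_k:=\tfrac14I+\hat A_k/\delta_k,\qquad H_k:=V_k^{1/2}G_kV_k^{1/2},\qquad V_{k+1}:=H_k+I,\\
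 \omega_{k+1}:=\Pi_k\bigl(\omega_k+V_k^{-1/2}G_k^{-1}\hat b_k/\delta_k\bigr),
\end{gathered}
\end{equation}
where $\Pi_k$ is the projection onto $\{\omega:\|\omega\|\le R\}$ in the norm $\|\cdot\|_{H_k}$. We always have $V_k\succeq I$ and $\|\omega_k\|\le R$, so the entries of $g$ lie in $[-1,1]$. Finally, let $k(x)$ be the first $k\le K$ with $W_k(x)\le h^\beta$, or $K$ if there is none, and define
\[
 \hat\eta(x):=\phi(x)^\top\omega_{k(x)},\qquad C_n(x):=\one_{\{\hat\eta(x)\ge1/2\}}.
\]

The weights $1/W_k$ are borrowed from the information-weighted regression of \cite{CLRS}, and the idea of setting points aside once their confidence width is small is familiar from the bandit literature \cite{Auer}. Three features of the construction make the bound sharp. Freezing the prediction at width $h^\beta$ keeps the misspecification smaller than the current uncertainty, up to a constant. The factor $1/4$ in $G_k$ stops the bias from accumulating over the rounds. The truncation of $\hat b_k$ limits the damage done by an unlucky round, so that no union bound over cubes is needed.

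\begin{thm}\label{Thm:Upper}
If $\eta$ satisfies the $(\beta,L)$-H\"older condition, then for every $P_X$ and every $h$ with $1/h\in\mathbb N$,
\begin{equation}\label{Eq:Oracle}
 \E\int\bigl(|\hat\eta-\eta|-2Mh^\beta\bigr)_+\,dP_X\le Ch^{-d}\biggl(\frac1{nh^\beta}+\frac1{\sqrt{n\psi}}\biggr).
\end{equation}
With $h=1/\lfloor1/h_0\rfloor$, we have $\sup_{P\in\mathcal P_0}\mathcal E_P(C_n)\le Ch_0^{\beta(1+\gamma)}$.
\end{thm}

Our non-interactive procedures use the \emph{moment query} on a partition. On each cube $T$ of that partition, it lists the monomials of degree at most $2\ell$ in $(x-x_T)/\mathrm{side}(T)$, together with their products with $y$. Suppose that $F(x,y)=p(x)+yp'(x)$, where $p$ and $p'$ are polynomials of degree at most $2\ell$. Then $E_T(F):=\E[F(X,Y)\one_{\{X\in T\}}]$ is a linear function of $g_T$. Applying the same function to $\hat g_T$ gives an estimator $\hat E_T(F)$, and by equivalence of norms
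\begin{equation}\label{Eq:Moment}
 |\hat E_T(F)-E_T(F)|\le C\xi_T\sup_{T\times\{0,1\}}|F|.
\end{equation}
For the class $\mathcal P(\theta)$, fix an integer $J$ and put the moment query on $\mathcal S_{h/J}$ to all $n$ individuals. For $S\in\mathcal S_h$, let $\hat p_S$ be a measurably chosen minimiser of
\begin{equation}\label{Eq:Criterion}
 \max_{T\in\mathcal S_{h/J},\,T\subseteq\tilde S}\ \frac{|\hat E_T(y-p)|}{\max\{\hat E_T(1),h^d\}}
\end{equation}
over polynomials $p$ of degree at most $\ell$ with $\sup_{\tilde S}|p|\le R$. Set $C_n'(x):=\one_{\{\hat p_S(x)\ge1/2\}}$ for $x\in S$. The denominator prevents cubes of very large mass from dominating the fit.

\begin{thm}\label{Thm:UpperStrong}
For every $\theta$ there is $J=J(d,\theta)$ with the following properties. If $h=1/\lfloor1/h_1\rfloor$, then $\sup_{P\in\mathcal P(\theta)}\mathcal E_P(C'_n)\le Ch_1^{\beta(1+\gamma)}$. If $\gamma>d/\min(\beta,1)$ and $h$ is a small enough constant, then $\sup_{P\in\mathcal P(\theta)}\mathcal E_P(C'_n)\le Ce^{-cn\min(1,\psi)}$.
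\end{thm}

It remains to state the matching lower bounds.

\begin{thm}\label{Thm:Lower}
The lower bounds in Theorems~\ref{Thm:Main} and~\ref{Thm:Strong} hold. In Theorem~\ref{Thm:Main}, and in Theorem~\ref{Thm:Strong}(a) when $\beta\gamma\le d$, they hold even if $X$ is required to have a density bounded by $3^d$.
\end{thm}

In the remaining range of Theorem~\ref{Thm:Strong}(a), namely $d/\beta<\gamma\le d$, our construction does use the fact that the densities in $\mathcal P(\theta)$ are not uniformly bounded above.

\section{Proofs}

\begin{proof}[Proof of Theorem~\ref{Thm:Channel}]
Suppose first that $\alpha<\infty$, and let $Q^0$ be the law of the bits when no index is selected. Given any selected index, the law of the bits has a density with respect to $Q^0$ whose values are $1/\{2(1-\rho)\}\le1$ and $1/(2\rho)\ge1$. For every $(x,y)$, the output law is a mixture of these laws and $Q^0$, so its density lies between the same two numbers. Their ratio is $e^\alpha$, which proves the privacy claim.

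Since $\E(Z_{S,j,s}|X,Y)=\rho+\kappa\one_{\{X\in S\}}\max\{sg_j(X,Y),0\}/m$, the estimator is unbiased. Direct calculation gives $\rho/\kappa^2\le8/\psi$ and $1/\kappa\le1/(2\kappa^2)=2+8/\psi$. The variable $(m/\kappa)(Z_{S,j,1}-Z_{S,j,-1})$ is therefore bounded in absolute value by $m(2+8/\psi)$, and its second moment is at most
\[
 \frac{m^2}{\kappa^2}\,\E(Z_{S,j,1}+Z_{S,j,-1})\le\frac{m^2}{\kappa^2}(2\rho+\kappa v_S)\le m^2(2v_S+24/\psi).
\]
This gives the first bound. The second follows from Bernstein's inequality and a union bound over the $m$ coordinates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Upper}]
Fix $S\in\mathcal S_h$, take $\omega^*$ from~\eqref{Eq:Taylor}, and define
\[
 e_k:=V_k^{1/2}(\omega^*-\omega_k),\qquad \Phi_k:=\int_{\mathcal A_k}W_k\,dP_X.
\]
Then $\phi^\top(\omega^*-\omega_k)=u_k^\top e_k$, and $A_k$ is positive semidefinite with trace $\Phi_k$ for $k<K$. As $W_k>h^\beta$ on $\mathcal A_k$, we have $P_X(\mathcal A_k)\le\Phi_k/h^\beta$. Hence
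\begin{equation}\label{Eq:Bias}
 \|b_k-A_ke_k\|=\biggl\|\int_{\mathcal A_k}(\eta-\phi^\top\omega^*)\frac{u_k}{W_k}\,dP_X\biggr\|\le Rh^\beta P_X(\mathcal A_k)\le R\Phi_k.
\end{equation}
Call round $k$ accurate for $S$ if $\xi_S\le\delta_k/(8+8R)$ in that round. Let $k^*$ be the first round that is not accurate, with $k^*:=K$ if all rounds are accurate.

We first show by induction that
\begin{equation}\label{Eq:Invariant}
 \Phi_k\le4D\delta_k\quad\text{and}\quad\|e_k\|\le M\qquad\text{for all }k\le k^*.
\end{equation}
For $k=0$ we have $\Phi_0\le1$ and $\|e_0\|\le R$. Suppose that~\eqref{Eq:Invariant} holds at some $k<k^*$. By~\eqref{Eq:Bias}, $\|b_k\|\le(M+R)\Phi_k\le8DM\delta_k$. So $A_k$ and $b_k$ belong to the convex sets onto which their estimates are projected, and the accuracy of round $k$ yields
\[
 \|\hat A_k-A_k\|_{\mathrm{op}}\le\delta_k/8,\qquad\|\hat b_k-b_k\|\le\delta_k/8.
\]
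In particular $A_k\preceq\delta_kG_k$. Since $V_{k+1}\succeq H_k$, we have $W_{k+1}^2\le u_k^\top G_k^{-1}u_k$. Using $\mathcal A_{k+1}\subseteq\mathcal A_k$ and the Cauchy--Schwarz inequality,
\[
 \Phi_{k+1}^2\le\Phi_k\int_{\mathcal A_k}\frac{u_k^\top G_k^{-1}u_k}{W_k}\,dP_X=\Phi_k\operatorname{tr}(G_k^{-1}A_k)\le4D^2\delta_k^2=(4D\delta_{k+1})^2.
\]
Next, $\Pi_k$ is non-expansive for $\|\cdot\|_{H_k}$ and fixes $\omega^*$, and $G_k\succeq I/4$. Therefore
\begin{align*}
 \|\omega^*-\omega_{k+1}\|_{H_k}&\le\|G_ke_k-\hat b_k/\delta_k\|_{G_k^{-1}}\\
 &\le2\Bigl\|\frac{e_k}4+\frac{(\hat A_k-A_k)e_k+(A_ke_k-b_k)+(b_k-\hat b_k)}{\delta_k}\Bigr\|\\
 &\le\frac{3M}4+8DR+\frac14.
\end{align*}
As $V_{k+1}=H_k+I$ and $\|\omega^*-\omega_{k+1}\|\le2R$, we conclude that $\|e_{k+1}\|\le3M/4+11DR\le M$. This proves~\eqref{Eq:Invariant}.

We now control the rounds from $k^*$ onwards. In every round, accurate or not, $V_{k+1}\succeq H_k\succeq V_k/4$, so $W_{k+1}\le2W_k$. Since $\Pi_k$ fixes $\omega_k$, we also have
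\[
 \|\omega_{k+1}-\omega_k\|_{V_k}\le2\|\omega_{k+1}-\omega_k\|_{H_k}\le2\|\hat b_k/\delta_k\|_{G_k^{-1}}\le32DM,
\]
and so $|\phi^\top(\omega_{k+1}-\omega_k)|\le32DM\,W_k$ on $S$. If $x\in S\setminus\mathcal A_{k^*}$, then $k(x)\le k^*$ and $W_{k(x)}(x)\le h^\beta$. In this case~\eqref{Eq:Taylor} and~\eqref{Eq:Invariant} give $|\hat\eta(x)-\eta(x)|\le(R+M)h^\beta\le2Mh^\beta$. If instead $x\in\mathcal A_{k^*}$, then $k(x)\ge k^*$ and
\[
 |\hat\eta(x)-\eta(x)|\le Rh^\beta+MW_{k^*}(x)+32DM\sum_{k=k^*}^{K-1}W_k(x)\le Rh^\beta+33DM\,2^{K-k^*}W_{k^*}(x).
\]
Integrating, and using~\eqref{Eq:Invariant} at $k=k^*$, we obtain
\begin{equation}\label{Eq:Cube}
 \int_S\bigl(|\hat\eta-\eta|-2Mh^\beta\bigr)_+\,dP_X\le132D^2M\,4^{K-k^*}\delta_K.
\end{equation}

To bound $\E4^{K-k^*}$, let $0\le k<K$ and $j:=K-k$. The event $\{k^*\ge k\}$ is determined by the earlier rounds, and on this event $P_X(\mathcal A_k)\le4D\delta_k/h^\beta$. Apply Theorem~\ref{Thm:Channel} conditionally on those rounds, with $t=\delta_k/(8+8R)$. This gives
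\[
 \PP(k^*=k)\le C\exp(-c\,n_k\epsilon_k),\qquad\text{where }\epsilon_k:=\min(\delta_kh^\beta,\psi\delta_k^2)\le1.
\]
Since $\delta_k\ge2^j/\Lambda$, we have $n\epsilon_k\ge2^j$, and therefore $n_k\epsilon_k\ge2^j/(2j^2)-1$. It follows that
\[
 \E4^{K-k^*}\le1+C\sum_{j\ge1}4^j\exp(-c\,2^j/j^2)\le C.
\]
As $\delta_K\le2/\Lambda$, taking expectations in~\eqref{Eq:Cube} and summing over the $h^{-d}$ cubes proves~\eqref{Eq:Oracle}.

Finally, if $C_n(x)\ne C^{\mathrm B}(x)$, then $|\eta(x)-1/2|\le|\hat\eta(x)-\eta(x)|$. So either $|\eta(x)-1/2|\le4Mh^\beta$, or $|\eta(x)-1/2|\le2(|\hat\eta(x)-\eta(x)|-2Mh^\beta)_+$. By the margin condition and~\eqref{Eq:Oracle},
\[
 \mathcal E_P(C_n)\le2C_0(4Mh^\beta)^{1+\gamma}+\frac{C}{nh^{\beta+d}}+\frac{C}{h^d\sqrt{n\psi}}.
\]
If $h_0<1$ and $h=1/\lfloor1/h_0\rfloor\in[h_0,2h_0]$, then each term is at most $Ch_0^{\beta(1+\gamma)}$. If $h_0=1$, the claim is trivial.
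\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:UpperStrong}]
Suppose that $h\le r_0$ and that $S\in\mathcal S_h$ meets $\Omega$. By regularity, $\lambda(\Omega\cap\tilde S)\ge2c_1h^d$ for some $c_1=c_1(d,c_0)>0$. For $T\in\mathcal S_{h/J}$, put $w_T:=\max\{P_X(T),h^d\}$. We claim that, for a large enough constant $J$, every polynomial $p$ of degree at most $\ell$ satisfies
\begin{equation}\label{Eq:Norming}
 \sup_{\tilde S}|p|\le C\max_{T\subseteq\tilde S}|E_T(p)|/w_T.
\end{equation}
To see this, normalise so that $\sup_{\tilde S}|p|=1$. The set $\tilde S$ is a box with sides between $h$ and $3h$. After it is mapped onto the unit cube, $p$ ranges over a compact set of nonzero polynomials, each of which has a zero set of measure zero. Hence there is a constant $\varepsilon>0$ with $\lambda(\tilde S\cap\{|p|\le\varepsilon\})\le c_1h^d$, and also $\|\nabla p\|\le C/h$ on $\tilde S$. Choose $J$ so large that $p$ varies by at most $\varepsilon/2$ on each $T\subseteq\tilde S$. There are at most $(3J)^d$ such cubes, so one of them satisfies
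\[
 \lambda(T\cap\Omega\cap\{|p|>\varepsilon\})\ge c_1\{h/(3J)\}^d.
\]
On this cube $p$ has constant sign and $|p|\ge\varepsilon/2$, and moreover $P_X(T)\ge\mu c_1\{h/(3J)\}^d$. Thus $|E_T(p)|\ge\varepsilon P_X(T)/2\ge cw_T$, which proves~\eqref{Eq:Norming}.

Let $t\in(0,1/2]$ and $N:=\min(nh^d,n\psi h^{2d})$. By Theorem~\ref{Thm:Channel}, with probability at least $1-Ce^{-cNt^2}$ we have $\xi_T\le tw_T$ for all $T\subseteq\tilde S$. On this event the denominators in~\eqref{Eq:Criterion} lie in $[w_T/2,3w_T/2]$. By~\eqref{Eq:Taylor}, the polynomial $\eta_{x_S}$ is feasible and $|E_T(y-\eta_{x_S})|\le Rh^\beta w_T$. By~\eqref{Eq:Moment}, the criterion is then at most $C(h^\beta+t)$ at $\eta_{x_S}$, and hence also at $\hat p_S$. A second use of~\eqref{Eq:Moment} gives $|E_T(\hat p_S-\eta_{x_S})|\le C(h^\beta+t)w_T$ for all $T\subseteq\tilde S$. By~\eqref{Eq:Norming} and~\eqref{Eq:Taylor}, it follows that $\sup_S|\hat p_S-\eta|\le C_1(h^\beta+t)$ for a constant $C_1\ge1$. Write $\Delta(x):=|\eta(x)-1/2|$ and take $t=\Delta(x)/(3C_1)$ to obtain
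\begin{equation}\label{Eq:Pointwise}
 \PP\{C'_n(x)\ne C^{\mathrm B}(x)\}\le Ce^{-cN\Delta(x)^2}\qquad\text{for }x\in\Omega\text{ with }\Delta(x)\ge3C_1h^\beta.
\end{equation}

Now let $h=1/\lfloor1/h_1\rfloor$. The first claim is trivial unless $h_1<1$ and $h\le r_0$, and in that case $N\ge h^{-2\beta}$. Split $\Omega$ into the set $\{\Delta\le3C_1h^\beta\}$ and the sets $\{2^j<\Delta/(3C_1h^\beta)\le2^{j+1}\}$, $j\ge0$. The margin condition and~\eqref{Eq:Pointwise} give
\[
 \mathcal E_P(C_n')\le Ch^{\beta(1+\gamma)}\Bigl(1+\sum_{j\ge0}2^{j(1+\gamma)}e^{-c4^j}\Bigr)\le Ch_1^{\beta(1+\gamma)}.
\]

For the second claim, put $b:=\min(\beta,1)$ and suppose that $\gamma>d/b$. The Taylor polynomials of $\eta$ are uniformly bounded, and hence so are their gradients on $[0,1]^d$. Thus $|\eta(x)-\eta(x')|\le L'\|x-x'\|^b$ for some $L'=L'(d,\beta,L)$. Let $x\in\Omega$ with $\Delta(x)>0$, and let $r:=\{\Delta(x)/(2L')\}^{1/b}$. On $B_x(r)\cap\Omega$ we have $0<\Delta\le3\Delta(x)/2$. So either $r>r_0$, or $\mu c_0\lambda\{B_x(r)\}\le C_0\{3\Delta(x)/2\}^\gamma$. In both cases $\Delta(x)\ge t_0$ for a constant $t_0>0$. Fix $h\le r_0$ with $3C_1h^\beta\le t_0$. Then $N\ge cn\min(1,\psi)$, and the claim follows from~\eqref{Eq:Pointwise}.
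\end{proof}

The lower bounds use the Bretagnolle--Huber inequality \cite[Lemma~2.6]{Tsy}, which states that $\PP(A)+\PP'(A^c)\ge\frac12\exp\{-\KL(\PP,\PP')\}$ for any two distributions and any event $A$. We combine it with the following form of Assouad's lemma. The contraction bound in its proof is known, see \cite{DJW} for small $\alpha$ and \cite{AZ} for all $\alpha$, and we include the short argument.

\begin{lem}\label{Lem:Assouad}
Fix $P_X$. For $\sigma\in\{-1,1\}^N$, let $P_\sigma$ have marginal $P_X$ and regression function $\eta_\sigma=\eta^0+\epsilon\sum_{k}\sigma_k\varphi_k\in[1/4,3/4]$, where $0\le\varphi_k\le1$ and $\int\varphi_k\,dP_X\le w$. Suppose that there are disjoint sets $\mathcal X_k$ with $P_X(\mathcal X_k)\ge v$ such that $\sigma_k(\eta_\sigma-1/2)\ge\epsilon/2$ on $\mathcal X_k$, for all $k$ and $\sigma$. Then
\[
 \mathcal R_{n,\alpha}(\{P_\sigma\})\ge\frac{Nv\epsilon}4\exp\{-22n\epsilon^2\min(w,\psi w^2)\}.
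\]
\end{lem}

\begin{proof}
Let $\sigma$ and $\sigma'$ differ in one coordinate. The total variation distance $t$ between $P_\sigma$ and $P_{\sigma'}$ is at most $2\epsilon w$, and $\KL(P_\sigma,P_{\sigma'})\le\frac{16}3\int(\eta_\sigma-\eta_{\sigma'})^2dP_X\le22\epsilon^2w$. Write $P_\sigma-P_{\sigma'}=t(P_1-P_2)$ for probability measures $P_1$ and $P_2$. Consider one $\alpha$-LDP channel with $\alpha<\infty$, and let $q_1,q_2,q'$ be its output densities under $P_1,P_2,P_{\sigma'}$. All their ratios are at most $e^\alpha$, so $|q_1-q_2|\le(e^\alpha-1)q'$ and $\int|q_1-q_2|\le2(1-e^{-\alpha})$. The $\chi^2$ divergence between the outputs under $P_\sigma$ and $P_{\sigma'}$ is therefore
\[
 t^2\int\frac{(q_1-q_2)^2}{q'}\le2\psi t^2\le8\psi\epsilon^2w^2.
\]
The Kullback--Leibler divergence between the outputs is at most this quantity, and is also at most $22\epsilon^2w$ by data processing. Each $(X_i,Y_i)$ is independent of $Z_1,\ldots,Z_{i-1}$. By the chain rule, the two laws of $(Z_1,\ldots,Z_n)$ therefore have divergence at most $22n\epsilon^2\min(w,\psi w^2)$. Finally,
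\[
 \mathcal E_{P_\sigma}(C_n)\ge\epsilon\sum_{k=1}^N\int_{\mathcal X_k}\PP_\sigma\{C_n(x)\ne\one_{\{\sigma_k=1\}}\}\,dP_X(x).
\]
Average over $\sigma$ and, in the $k$th term, apply the Bretagnolle--Huber inequality to the pairs that differ in coordinate $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Lower}]
Fix a smooth $\varphi:\R^d\to[0,1]$ that equals $1$ on $[-1/6,1/6]^d$ and is supported in $(-1/2,1/2)^d$. Let $h=1/q$ for an integer $q\ge2$, and let $\epsilon:=ah^\beta$. The derivatives of order $j$ of $\epsilon\varphi(\cdot/h)$ are bounded by $Cah^{\beta-j}$ for $j\le\ell+1$. So, for a small enough $a=a(d,\beta,L)$, all the regression functions below satisfy the $(\beta,L)$-H\"older condition and take values in $[1/4,3/4]$. Put $c_1:=\frac14\min\{1,C_0(a/2)^\gamma\}$. To check regularity we use the fact that, if $x$ lies in a box whose sides are all at least $s$, then the box meets $B_x(r)$ in a set of measure at least $\min(s,r/\sqrt d)^d$.

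Our first construction is a variant of the one in \cite{AT} and \cite{BB}. Choose $N\le q^d/2$ cubes $S_1,\ldots,S_N\in\mathcal S_h$, and let $\mathcal X_k$ be the cube of side $h/3$ concentric with $S_k$. Take $\eta^0=1/2$ and $\varphi_k=\varphi((\cdot-x_{S_k})/h)$. Let $P_X$ spread mass $w$ uniformly on each $\mathcal X_k$, where $Nw\le c_1h^{\beta\gamma}$, and spread the remaining mass uniformly on the cubes that were not chosen. The density is $w(3/h)^d$ on each $\mathcal X_k$, and lies in $[1/2,2]$ on the rest of its support $\Omega$. The margin condition holds because
\[
 \PP(0<|\eta_\sigma(X)-1/2|\le t)=Nw\one_{\{t\ge\epsilon\}}\le C_0t^\gamma.
\]
We next check that $\Omega$ is $(c,1)$-regular, with $c=c(d)$. For $r\le2\sqrt dh$, it suffices to note that each $x\in\Omega$ lies in a cube of side $h/3$ contained in $\Omega$. For $2\sqrt dh<r\le1$, the cubes of $\mathcal S_h$ that meet $B_x(r/2)$ lie inside $B_x(r)$, and $\Omega$ fills a proportion at least $3^{-d}$ of each. Hence $\lambda\{\Omega\cap B_x(r)\}\ge3^{-d}\lambda\{[0,1]^d\cap B_x(r/2)\}\ge cr^d$. We apply Lemma~\ref{Lem:Assouad} with $v=w$ and three choices of the parameters.

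For Theorem~\ref{Thm:Main}, take $q=\max(2,\lceil1/h_0\rceil)$, $N=\lfloor q^d/2\rfloor$ and $w=c_1h^{\beta\gamma+d}$. Since $h\le h_0$,
\[
 n\epsilon^2\min(w,\psi w^2)\le\min\{nh^{\beta(2+\gamma)+d},\ n\psi h^{2\beta(1+\gamma)+2d}\}\le1.
\]
The minimax risk is therefore at least $cNw\epsilon\ge ch_0^{\beta(1+\gamma)}$.

For Theorem~\ref{Thm:Strong}(a) with $\beta\gamma\le d$, take $q=\max(2,\lceil1/h_1\rceil)$, $N=\lceil q^{d-\beta\gamma}/3\rceil$ and $w=c_1h^d$. Then $N\le\min(q^d/2,q^{d-\beta\gamma})$, and the density is at least $c_1$ on $\Omega$. Since $h\le h_1$,
\begin{equation}\label{Eq:Info}
 n\epsilon^2\min(h^d,\psi h^{2d})\le1,
\end{equation}
so the minimax risk is at least $cNw\epsilon\ge ch_1^{\beta(1+\gamma)}$. In both cases so far the density is bounded by $3^d$.

For Theorem~\ref{Thm:Strong}(b), take $q=2$, $N=1$ and $w=c_12^{-\beta\gamma}$. All the parameters are now constants, and the lemma gives the bound $ce^{-Cn\min(1,\psi)}$.

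The remaining case is Theorem~\ref{Thm:Strong}(a) with $d/\beta<\gamma\le d$, which forces $\beta>1$. Here we use two hypotheses that differ near a corner of the cube. Let $q=\max(q_0,\lceil1/h_1\rceil)$, where the constant $q_0$ is large enough that $h^{\beta-1}\le1/3$ and $h^\beta\le1/24$. Take $N=1$ and
\begin{gather*}
 \eta^0(x)=\tfrac12+a(x_1+\cdots+x_d)\varphi(x),\qquad\varphi_1(x)=\varphi(x/h),\\
 \mathcal X_1=[0,h^\beta/(2d)]^d,\qquad \mathcal U=\{x\in[0,1/6]^d:\|x\|_\infty\ge2h^\beta\},\qquad \mathcal V=[1/2,1]^d.
\end{gather*}
Let $P_X$ spread mass $v=c_1h^{\beta\gamma}$ uniformly on $\mathcal X_1$, have density $c_1$ on $\mathcal U$, and spread the remaining mass uniformly on $\mathcal V$. As $\gamma\le d$, the density is at least $c_1$ on $\Omega=\mathcal X_1\cup\mathcal U\cup\mathcal V$.

On $\mathcal X_1$ we have $\varphi_1=1$ and $0\le\eta^0-1/2\le\epsilon/2$, so $\sigma(\eta_\sigma-1/2)\ge\epsilon/2$. On $\mathcal U$ we have $\eta_\sigma(x)-1/2\ge a\|x\|_\infty/2$, and on $\mathcal V$ we have $\eta_\sigma=1/2$. Hence
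\[
 \PP(0<|\eta_\sigma(X)-1/2|\le t)\le v\one_{\{t\ge\epsilon/2\}}+c_1\min(1,2t/a)^d\le2c_1(2t/a)^\gamma\le C_0t^\gamma.
\]
Each point of $\mathcal U\cup\mathcal V$ lies in a box contained in $\Omega$ whose sides are at least $1/12$. For $x\in\mathcal X_1$ and $r\le6h^\beta$, the cube $\mathcal X_1$ has side at least $r/(12d)$. For $x\in\mathcal X_1$ and $r>6h^\beta$, the ball $B_x(r)$ contains $B_{x'}(r/2)$, where $x'=(2h^\beta,0,\ldots,0)\in\mathcal U$. So $\Omega$ is again $(c,1)$-regular.

Since $\beta\gamma>d$, we have $\int\varphi_1\,dP_X\le v+c_1h^d\le h^d$. Lemma~\ref{Lem:Assouad} with $w=h^d$, together with~\eqref{Eq:Info}, gives the lower bound $cv\epsilon\ge ch_1^{\beta(1+\gamma)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:NI}]
Write $\tau:=(n\alpha^2)^{-1/2}\le1$.

(a) We place opposite label biases on two nearby concentric spheres, whose centre is unknown when the mechanism is chosen. A pair of nearby point masses is used in a similar way in \cite{LSW}, against the particular mechanism that adds Laplace noise to the inputs.

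Let $d':=\min(d,3)$, and let $x'$ denote the first $d'$ coordinates of $x$. For $z\in[3/8,5/8]^{d'}$ and $\sigma\in\{-1,1\}$, put
\[
 \eta_{z,\sigma}(x):=\tfrac12+\sigma a\bigl(\|x'-z\|^2-\tfrac1{16}\bigr),
\]
where $a=a(d,\beta,L)\in(0,1/8]$ is small enough for the H\"older condition to hold. Define
\[
 \epsilon:=\tfrac1{32}\tau^{1/(1+\gamma+\zeta)},\qquad r_\pm:=(\tfrac1{16}\pm\epsilon)^{1/2},\qquad w:=\min(1,C_0)(a\epsilon)^\gamma.
\]
Then $r_\pm\in[1/6,1/3]$ and $r_+-r_-\le6\epsilon$. Let $\nu_r$ be the uniform distribution on the sphere of radius $r$ about the origin of $\R^{d'}$. Under $P_{z,\sigma}$, the regression function is $\eta_{z,\sigma}$, the last $d-d'$ coordinates of $X$ are zero, and $X'-z$ has law
\[
 \tfrac w2(\nu_{r_+}+\nu_{r_-})+(1-w)\nu_{1/4}.
\]
We have $|\eta_{z,\sigma}(X)-1/2|=a\epsilon$ with probability $w$, and $\eta_{z,\sigma}(X)=1/2$ otherwise. So $P_{z,\sigma}\in\mathcal P_0$.

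Fix a non-interactive $Q\in\mathcal Q_\alpha$ and an input $u_0$, and let $\pi_i:=Q_i(\cdot|u_0)$. Choose jointly measurable densities $q_i(o|x,y)\in[e^{-\alpha},e^\alpha]$ of $Q_i(\cdot|x,y)$ with respect to $\pi_i$. For $x'\in[0,1]^{d'}$, let
\[
 f_{i,o}(x'):=q_i(o|(x',0),1)-q_i(o|(x',0),0),
\]
and let $f_{i,o}$ be zero elsewhere, so that $\|f_{i,o}\|_{L^2}\le3\alpha$. The densities of $Z_i$ under $P_{z,1}$ and $P_{z,-1}$ are at least $1/e$, and their difference at $o$ is $aw\epsilon\{f_{i,o}*(\nu_{r_+}-\nu_{r_-})\}(z)$.

For $d'=3$, the Fourier transform of $\nu_r$ is $\hat\nu_r(s)=\sin(r\|s\|)/(r\|s\|)$, whose derivative in $r$ is bounded by $2/r$. For $d'=2$ it is $J_0(r\|s\|)$, and the Bessel function satisfies $|J_0(t)|+|J_0'(t)|\le Ct^{-1/2}$. This gives $|\hat\nu_{r_+}(s)-\hat\nu_{r_-}(s)|\le C\min(\|s\|^{-1/2},\epsilon\|s\|^{1/2})$. In both cases,
\[
 \sup_s|\hat\nu_{r_+}(s)-\hat\nu_{r_-}(s)|\le C\epsilon^\zeta.
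\]
Let $\PP_{z,\sigma}$ be the law of $(Z_1,\ldots,Z_n)$, which is a product measure. We bound the divergence of each factor by its $\chi^2$ divergence and apply Plancherel's theorem in $z$, to obtain
\begin{align*}
 \int_{[3/8,5/8]^{d'}}\KL(\PP_{z,1},\PP_{z,-1})\,dz&\le e(aw\epsilon)^2\sum_{i=1}^n\int\|f_{i,o}*(\nu_{r_+}-\nu_{r_-})\|_{L^2}^2\,d\pi_i(o)\\
 &\le Cn\alpha^2\epsilon^{2(1+\gamma+\zeta)}\le C.
\end{align*}
So $\KL(\PP_{z,1},\PP_{z,-1})\le C$ for some $z$. The two Bayes classifiers disagree on the spheres of radii $r_\pm$. The Bretagnolle--Huber inequality therefore gives
\[
 \max_\sigma\mathcal E_{P_{z,\sigma}}(C_n)\ge caw\epsilon\ge c\tau^{(1+\gamma)/(1+\gamma+\zeta)}.
\]

(b) We use least squares over several resolutions. We may assume that $\tau$ is smaller than any given constant. In this part, let $K$ be the smallest integer with $2^{-K}\le\tau^{1/(\beta+d)}$. For $0\le j\le K$, put $t_j:=\min(j+1,K+1-j)$, and put the moment query on $\mathcal S_{2^{-j}}$ to a separate group of $\lfloor n/(4t_j^2)\rfloor$ individuals. The group sizes sum to at most $n$. They are at least $n/(8t_j^2)$, because $n\ge\tau^{-2}$ and $K\le C\log(1/\tau)$. This mechanism is non-interactive, and Theorem~\ref{Thm:Channel} gives $\E\xi_T\le Ct_j\tau$ for $T\in\mathcal S_{2^{-j}}$.

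Let $\mathcal G$ be the compact set of sequences $p=(p_0,\ldots,p_K)$ with the following properties: $p_j$ is a polynomial of degree at most $\ell$ on each cube of $\mathcal S_{2^{-j}}$, $|p_j|\le R$, and $|p_j-p_{j-1}|\le2R2^{-(j-1)\beta}$ for $j\ge1$. By~\eqref{Eq:Taylor}, the piecewise Taylor approximations of $\eta$ form an element of $\mathcal G$ whose last term is uniformly within $R2^{-K\beta}$ of $\eta$. With $p_{-1}:=0$, define
\[
 F_j^p:=(p_j-p_{j-1})(p_j+p_{j-1}-2y),
\]
so that $|F_j^p|\le C2^{-j\beta}$. By telescoping,
\[
 \sum_{j=0}^K\sum_{T\in\mathcal S_{2^{-j}}}E_T(F_j^p)=\int(p_K-\eta)^2\,dP_X-\int\eta^2\,dP_X.
\]
Let $\hat p\in\mathcal G$ minimise the same sum with $\hat E_T$ in place of $E_T$. By~\eqref{Eq:Moment}, the two sums differ by at most $C\sum_j2^{-j\beta}\sum_{T\in\mathcal S_{2^{-j}}}\xi_T$, uniformly over $\mathcal G$. Since $\beta\ne d$, it follows that
\[
 s^2:=\E\int(\hat p_K-\eta)^2\,dP_X\le R^22^{-2K\beta}+C\tau\sum_{j=0}^Kt_j2^{j(d-\beta)}\le C\tau^{\min\{1,\,2\beta/(\beta+d)\}}.
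\]
Let $C_n:=\one_{\{\hat p_K\ge1/2\}}$, and split the excess risk according to whether $|\eta-1/2|\le t$. For every $t>0$, this gives $\mathcal E_P(C_n)\le2C_0t^{1+\gamma}+2s^2/t$. Optimising over $t$ yields $\mathcal E_P(C_n)\le Cs^{2(1+\gamma)/(2+\gamma)}$, which proves~(b).
\end{proof}

\end{document}
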